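\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rjump}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\title{A Two-Point Identity for Entropy Symmetrization and\\
Entropy Stable Schemes in Relativistic MHD}
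\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Shu showed that the relativistic magnetohydrodynamic (RMHD) equations,
with a source term of Godunov--Powell type, are symmetrizable and admit explicit
entropy conservative fluxes and entropy stable schemes of any order. This paper
gives a short proof of these results, based on one identity between two
arbitrary states. The identity is itself an entropy conservative flux, whose
induction part is the arithmetic mean of the physical fluxes, and its limit for
coinciding states is the symmetrization. Strict convexity of the entropy is
proved by splitting its Legendre transform into two elementary convex functions.
No Jacobian matrix is computed entry by entry and no linear system is solved.
The new flux is smooth for all pairs of admissible states. The flux of Wu and Shu
is also verified in a few lines, wherever its denominator does not vanish.
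\end{abstract}

\section{Introduction}

Relativistic magnetohydrodynamics (RMHD) models a perfectly conducting fluid
whose speed may be close to that of light. With the speed of light set to one,
the equations in $d\le3$ space dimensions are
\begin{equation}\label{RMHD}
\frac{\partial\U}{\partial t}+\sum_{j=1}^d\frac{\partial\F_j(\U)}{\partial x_j}=\mathbf 0,
\end{equation}
subject to $\nabla\cdot\B=0$. Writing column vectors as lists, one has
$\U=(D,\mathbf m,\B,E)$ and
\[
\F_j=\Big(Dv_j,\ v_j\mathbf m-B_j\big(\gamma^{-2}\B+(\bv\cdot\B)\bv\big)+p_{tot}\mathbf e_j,\
v_j\B-B_j\bv,\ m_j\Big),
\]
where $\mathbf e_j$ is the $j$th unit vector of $\mathbb R^3$ and
\begin{gather*}
D=\rho\gamma,\qquad
\mathbf m=(\rho h\gamma^2+|\B|^2)\bv-(\bv\cdot\B)\B,\qquad
E=\rho h\gamma^2+|\B|^2-p_{tot},\\
\gamma=\frac1{\sqrt{1-|\bv|^2}},\quad
h=1+\frac{\Gamma p}{(\Gamma-1)\rho},\quad
p_{tot}=p+p_m,\quad
p_m=\frac{\gamma^{-2}|\B|^2+(\bv\cdot\B)^2}2.
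\end{gather*}
A \emph{state} is a tuple $(\rho,\bv,\B,p)$ with $\rho>0$, $p>0$ and $|\bv|<1$.
The set of the corresponding vectors $\U$ is denoted by $\mathcal G$. The
adiabatic index $\Gamma$ lies in the usual causal range $(1,2]$. The bound
$\Gamma\le2$ serves only to prove convexity, for which it is necessary
(Remark~\ref{rem:Gamma}).

The thermodynamic entropy does not give an entropy pair of \eqref{RMHD}. In the
non-relativistic case, Godunov \cite{Godunov} and Powell \cite{Powell} changed
the equations by a multiple of $\nabla\cdot\B$, which removes this obstruction.
The relativistic counterpart, proposed by Wu and Shu \cite{WS}, is
\begin{equation}\label{Mod}
\frac{\partial\U}{\partial t}+\sum_{j=1}^d\frac{\partial\F_j(\U)}{\partial x_j}
=-\mathbf S\,\nabla\cdot\B,\qquad
\mathbf S=\big(0,\ \gamma^{-2}\B+(\bv\cdot\B)\bv,\ \bv,\ \bv\cdot\B\big).
\end{equation}
The entropy variables and the symmetric form of RMHD, in covariant notation, go
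back to Ruggeri and Strumia \cite{RS}, who also addressed convexity; see further
\cite{AP,FT}.

Entropy stable schemes are commonly assembled from a two-point entropy
conservative flux \cite{Tadmor}, linear combinations that raise its order
\cite{LMR}, and dissipation with a sign property \cite{FMT12,FMT13,BD}.
Chandrashekar and Klingenberg \cite{CK} adapted the notion of an entropy
conservative flux to the Godunov--Powell source. The main result of \cite{WS} is
that this program can be carried out for \eqref{Mod}. Their proof obtains the
symmetrization from four explicit $8\times8$ Jacobian matrices, states the
convexity of the entropy without proof, and finds the flux by solving a linear
system of eight equations. Duan and Tang \cite{DT20} independently derived a flux
whose normal magnetic component vanishes, again by matching the coefficients of
eight jumps and solving for the unknowns. They gave a temporal analogue
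in \cite{DT22}.

The aim of this paper is to prove the result of \cite{WS} without these
computations. We establish the following.
\begin{enumerate}
\item The thermodynamic entropy is strictly convex on $\mathcal G$. It gives an
entropy pair of \eqref{Mod}, and its entropy variables symmetrize \eqref{Mod}.
No change of variables symmetrizes \eqref{RMHD}
(Theorems~\ref{thm:convex}--\ref{thm:sym}).
\item There is an explicit entropy conservative flux that is smooth on all of
$\mathcal G\times\mathcal G$ (Theorem~\ref{thm:flux}). The particular flux of
\cite{WS} is entropy conservative wherever it is defined
(Proposition~\ref{prop:WS}).
\item These fluxes give semi-discrete entropy conservative and entropy stable
schemes of arbitrarily high order on Cartesian meshes
(Theorems~\ref{thm:EC}, \ref{thm:ES} and \ref{thm:multi}).
\end{enumerate}

The simplification comes from Lemma~\ref{lem:key}, which yields the flux and the
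symmetrization at once, and from the splitting used in Theorem~\ref{thm:convex}.
We have not found the magnetic identity \eqref{mag}, the resulting flux, or this
convexity argument in the literature. The other ingredients are known. The
four-vector notation and the differential relations \eqref{diff} are classical
\cite{RS,AP}. The fluid identity \eqref{fluid} gives the hydrodynamic flux of
\cite{WS} and uses the means of \cite{IR,Chandra}. Averaging the induction flux,
while multiplying left and right fields in the magnetic stress, is a device of
the non-relativistic flux of Hindenlang and Gassner \cite{HG}. Products of left
and right fields also occur in \cite{DT20}. The passage from fluxes to schemes is
a condensed form of the arguments in \cite{LMR,FMT12,WS}.

Sect.~\ref{sec:entropy} contains the identity and the entropy analysis, and
Sect.~\ref{sec:flux} the fluxes. Schemes in one and several dimensions are
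treated in Sect.~\ref{sec:1D} and Sect.~\ref{sec:multi}, and Sect.~\ref{sec:end}
concludes.

\section{Entropy Analysis}\label{sec:entropy}

Both systems have the form $\partial_t\U+\sum_j\mathbf A_j\partial_{x_j}\U=\mathbf 0$,
with $\mathbf A_j=\F_j'(\U)$ for \eqref{RMHD} and
$\mathbf A_j=\F_j'(\U)+\mathbf SB_j'(\U)$ for \eqref{Mod}. Gradients are row vectors.

\begin{definition}
Functions $(\cE,\cQ_j)$ are an \emph{entropy pair} if $\cE(\U)$ is convex and
$\cQ_j'(\U)=\cE'(\U)\mathbf A_j$ for $1\le j\le d$. A change of variables
$\U\to\W$ \emph{symmetrizes} the system if $\partial\U/\partial\W$ is symmetric
positive definite and every $\mathbf A_j\,\partial\U/\partial\W$ is symmetric.
\end{definition}

The pair to be studied is
\[
\cE=-\frac{\rho\gamma S}{\Gamma-1},\qquad \cQ_j=\cE v_j,\qquad S=\ln(p\rho^{-\Gamma}).
\]
Time is included as the direction $j=0$ by setting $\F_0=\U$, $\cQ_0=\cE$,
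$v_0=1$ and $B_0=0$. Until Theorem~\ref{thm:convex}, all quantities are regarded
as functions of the state.

\subsection{A Two-Point Identity}

For four-vectors $a=(a^0,\mathbf a)$ and $c=(c^0,\mathbf c)$, let
$\ip ac=-a^0c^0+\mathbf a\cdot\mathbf c$. The same letter in bold always denotes
the spatial part. Put $n_0=(-1,\mathbf 0)$ and $n_j=(0,\mathbf e_j)$ for $j\ge1$,
so that $\ip{n_j}a=a^j$. Define
\[
\beta=\rho/p,\qquad \theta=\bv\cdot\B,\qquad u=\gamma(1,\bv),\qquad
H=(0,\B/\gamma),\qquad b=H+\theta u .
\]
Since $\ip uH=\theta$, we have
\[
\ip uu=-1,\qquad \ip ub=0,\qquad \ip bb=|\bH|^2+\theta^2=2p_m .
\]
The rows of the energy-momentum tensor and of the induction tensor are
\[
T_j=(\rho h+2p_m)u^ju-b^jb+p_{tot}n_j,\qquad G_j=u^jb-b^ju,\qquad 0\le j\le3 .
\]
Inserting $b=H+\theta u$ gives
\begin{equation}\label{TG}
\begin{aligned}
T_j&=(\rho h+|\bH|^2)u^ju-\theta u^jH-H^jb+p_{tot}n_j\\
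&=v_j\,(E+p_{tot},\mathbf m)-B_j\,(\theta,\gamma^{-2}\B+\theta\bv)+p_{tot}n_j,\\
G_j&=u^jH-H^ju=(-B_j,\ v_j\B-B_j\bv).
\end{aligned}
\end{equation}
Hence $\F_j=(\rho u^j,\mathbf T_j,\mathbf G_j,T_j^0)$ and $G_j^0=-B_j$ for
$0\le j\le3$. Next, define
\begin{gather}
w=\beta h-\frac S{\Gamma-1}
=\frac\Gamma{\Gamma-1}+\beta+\frac{\ln\beta}{\Gamma-1}+\ln\rho,\label{w}\\
\W=(w,\ \beta\bu,\ \beta\mathbf b,\ -\beta\gamma),\qquad
\phi=\beta b^0,\qquad \psi_j=\rho u^j+\beta p_mu^j .\notag
\end{gather}
For any number $N$ and any four-vectors $T$ and $G$,
\begin{equation}\label{pairing}
\W\cdot(N,\mathbf T,\mathbf G,T^0)-\phi\,G^0=Nw+\ip T{\beta u}+\ip G{\beta b}.
\end{equation}
By linearity, \eqref{pairing} also holds with $\W,\phi,w,\beta u,\beta b$ replaced
by their differences between two states. From $\ip{T_j}u=(p-p_m-\rho h)u^j$ and
$\ip{G_j}b=2p_mu^j$ we obtain
\begin{equation}\label{potential}
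\W\cdot\F_j+\phi B_j=\cQ_j+\psi_j .
\end{equation}

For two states $L$ and $R$, write $\jump a=a_R-a_L$ and $\bar a=(a_L+a_R)/2$.
Then $\jump{ac}=\bar a\jump c+\bar c\jump a$. For $a>0$, the logarithmic mean
\[
a^{\ln}=\Big(\int_0^1\frac{\dd s}{a_L+s\jump a}\Big)^{-1}
\]
is smooth, positive and symmetric in $a_L,a_R$, and $\jump a=a^{\ln}\jump{\ln a}$.
Set
\begin{equation}\label{star}
\begin{gathered}
\nu=-\ip{\bar u}{\bar u},\qquad
\hat p=\frac{\bar\rho}{\bar\beta},\qquad
\hat e=1+\frac1{(\Gamma-1)\beta^{\ln}},\qquad
N_j^\star=\rho^{\ln}\bar u^j,\\
M_j=\tfrac12\big(\ip{b_L}{b_R}n_j-b_L^j\,b_R-b_R^j\,b_L\big),\\
T_j^\star=\hat p\,n_j+M_j+
\frac{\hat eN_j^\star+\hat p\,\bar u^j+2\ip{M_j}{\bar u}}\nu\;\bar u .
\end{gathered}
\end{equation}
Here $\nu=\frac12(1+\gamma_L\gamma_R-\bu_L\cdot\bu_R)\ge1$, by the
Cauchy--Schwarz inequality for the vectors $(1,\bu_L)$ and $(1,\bu_R)$.

\begin{lemma}\label{lem:key}
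For any two states and $0\le j\le3$,
\begin{equation}\label{key}
\jump{\psi_j}=N_j^\star\jump w+\ip{T_j^\star}{\jump{\beta u}}+\ip{\bar G_j}{\jump{\beta b}}.
\end{equation}
If the states coincide, then $N_j^\star=\rho u^j$ and $T_j^\star=T_j$.
\end{lemma}

\begin{proof}
By \eqref{w}, $\bar u^j\jump\rho=N_j^\star(\jump w-\hat e\jump\beta)$. By the
product rule, $\bar\rho\jump{u^j}=\hat p(\jump{\beta u^j}-\bar u^j\jump\beta)$.
The sum of these equations is
\begin{equation}\label{fluid}
\jump{\rho u^j}=N_j^\star\jump w+\hat p\jump{\beta u^j}
-(\hat eN_j^\star+\hat p\,\bar u^j)\jump\beta .
\end{equation}
Because $\ip{u_L}{b_L}=0$,
\[
2\ip{M_j}{u_L}=\ip{b_L}{b_R}u_L^j-b_L^j\ip{u_L}{b_R}=\ip{G_{j,L}}{b_R},
\]
and the same holds with $L$ and $R$ exchanged. Together with
$\ip{G_j}b=2p_mu^j$, this gives
\[
\ip{\bar G_j}{\jump{\beta b}}=\jump{\beta p_mu^j}-\ip{M_j}{\beta_Lu_R-\beta_Ru_L}.
\]
As $\beta_Lu_R-\beta_Ru_L=\jump{\beta u}-2\bar u\jump\beta$, we find
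\begin{equation}\label{mag}
\jump{\beta p_mu^j}=\ip{\bar G_j}{\jump{\beta b}}+\ip{M_j}{\jump{\beta u}}
-2\ip{M_j}{\bar u}\jump\beta .
\end{equation}
Finally, $2\ip{\bar u}{\jump u}=\jump{\ip uu}=0$, so the product rule gives
\begin{equation}\label{beta}
\ip{\bar u}{\jump{\beta u}}=-\nu\jump\beta .
\end{equation}
Add \eqref{fluid} and \eqref{mag}, and eliminate $\jump\beta$ by \eqref{beta}.
The result is \eqref{key}.

For coinciding states, $\nu=1$, $\hat p=p$, $\hat e\rho+p=\rho h$,
$M_j=p_mn_j-b^jb$ and $\ip{M_j}u=p_mu^j$. Hence $T_j^\star=T_j$.
\end{proof}

Let $R$ tend to $L$ along a smooth curve of states, and divide \eqref{key} by the
increment of the parameter. In view of \eqref{pairing}, the limit is the first of
the relations
\begin{equation}\label{diff}
\dd\psi_j=\F_j\cdot\dd\W+B_j\,\dd\phi,\qquad
\dd\cQ_j=\W\cdot\dd\F_j+\phi\,\dd B_j,\qquad 0\le j\le3 .
\end{equation}
The second follows by subtracting the first from the differential of
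\eqref{potential}.

\subsection{Entropy Function for the RMHD Equations}

Write $\W=(w,\mathbf y,\mathbf z,-\tau)$. Then
\[
\tau=\beta\gamma,\qquad \mathbf y=\tau\bv,\qquad \mathbf z=\tau\mathbf K\B,\qquad
\mathbf K:=(1-|\bv|^2)\mathbf I+\bv\bv^\top ,
\]
and $\mathbf K$ is positive definite. From $\W$ one recovers in turn $\bv$,
$\beta=(\tau^2-|\mathbf y|^2)^{1/2}$, $\B$, $\rho$ (by \eqref{w}) and $p$. Thus
$\W$ is a global smooth coordinate on the set of states, and its range is the
open convex set $\Omega=\{\W:\tau>|\mathbf y|\}$. Let $\varphi=\psi_0=D+\tau p_m$.

\begin{theorem}\label{thm:convex}
The map $\W\mapsto\U$ is a diffeomorphism of $\Omega$ onto $\mathcal G$, and
$\mathcal G$ is open and convex. Moreover $\cE'(\U)=\W^\top$, and the matrices
$\partial\U/\partial\W=\varphi''(\W)$ and $\cE''(\U)=\varphi''(\W)^{-1}$ are
positive definite.
\end{theorem}

\begin{proof}
We first show that $\varphi''>0$. Since
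$\mathbf a^\top\mathbf K\mathbf a=|\mathbf a|^2-|\bv\times\mathbf a|^2$ and
$2p_m=\B^\top\mathbf K\B$,
\begin{equation}\label{max}
\tau p_m=\tfrac12\,\mathbf z^\top(\tau\mathbf K)^{-1}\mathbf z
=\max_{\mathbf a\in\mathbb R^3}
\Big\{\mathbf z\cdot\mathbf a-\frac\tau2|\mathbf a|^2+\frac{|\mathbf y\times\mathbf a|^2}{2\tau}\Big\}.
\end{equation}
For fixed $\mathbf a$, the expression in braces is convex in $\W$, because
$|\mathbf x|^2/\tau$ is convex in $(\mathbf x,\tau)$. Hence $\tau p_m$ is convex.

Put $\kappa=\Gamma/(\Gamma-1)\ge2$ and $q=\tau(1-|\bv|^2)=\beta/\gamma$. By \eqref{w},
\begin{equation}\label{lnD}
\ln D=w-\kappa-\beta-(\kappa-2)\ln\beta-\ln q .
\end{equation}
Let dots denote derivatives along a straight line in $\Omega$. From
$q=\tau-|\mathbf y|^2/\tau$ one gets $\ddot q=-2\tau|\dot\bv|^2$. So $q$ is
concave, and therefore so are the geometric mean $\beta=\sqrt{\tau q}$ and
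$\ln\beta$. Now \eqref{lnD} gives
\[
\frac{\ddot D}D\ \ge\ \Big(\frac{\dot D}D\Big)^2+\Big(\frac{\dot q}q\Big)^2
+\frac{2\tau|\dot\bv|^2}q .
\]
If the right side vanishes, then $\dot\bv=\mathbf 0$ and $\dot q=0$ force
$\dot\tau=0$ and $\dot{\mathbf y}=\mathbf 0$, and then $\dot D=0$ forces
$\dot w=0$. On such a line only $\mathbf z$ varies, and
$\ddot\varphi=\dot{\mathbf z}^\top(\tau\mathbf K)^{-1}\dot{\mathbf z}>0$ by
\eqref{max}. In every other case $\ddot\varphi\ge\ddot D>0$. Hence $\varphi''>0$.

For $j=0$, the relations \eqref{diff} say that $\U=\varphi'(\W)^\top$ and
$\dd\cE=\W\cdot\dd\U$. On an open convex set, the gradient of a function with
positive definite Hessian is a diffeomorphism onto an open set. This proves all
the assertions except the convexity of $\mathcal G$.

For that we use a standard fact \cite[Theorem~26.5]{Rock}: if a differentiable
strictly convex function on an open convex set tends to $+\infty$ at every
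boundary point, then the range of its gradient is convex. At a boundary point of
$\Omega$ we have $\beta\to0$, so
$\varphi\ge\rho=\exp(w-\kappa-\beta)\,\beta^{1-\kappa}\to+\infty$.
\end{proof}

The convexity of $\mathcal G$ was proved by a different method in \cite{WT}.

\begin{remark}\label{rem:Gamma}
For $\Gamma>2$, that is $\kappa<2$, the matrix $\partial\U/\partial\W$ is not
positive definite everywhere. Take $\mathbf z=\mathbf 0$,
$\mathbf y=y_1\mathbf e_1$, $r=\tau-y_1$ and $s=\tau+y_1$. Then $\varphi=D$ and
\[
\ln D=w-\kappa-\sqrt{rs}-\tfrac\kappa2\ln(rs)+\ln\tfrac{r+s}2 .
\]
At $s=1$, $\partial_s^2\ln D\to\kappa/2-1<0$ as $r\to0$. Thus $\ddot\varphi<0$
for small $r$, if $\dot s=1$, $\dot r=0$, and $\dot w$ is chosen so that $\dot D=0$.
\end{remark}

\begin{theorem}\label{thm:not}
For $1\le j\le d$,
\begin{equation}\label{notpair}
\cQ_j'(\U)=\cE'(\U)\F_j'(\U)+\phi B_j'(\U),
\end{equation}
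so $(\cE,\cQ_j)$ is not an entropy pair of \eqref{RMHD}. Neither $\W$ nor any
other set of variables symmetrizes \eqref{RMHD}.
\end{theorem}

\begin{proof}
Equation \eqref{notpair} is the second relation in \eqref{diff}. Take a state
with $v_j=0$ and $\bv\cdot\B\ne0$, so that $\phi\ne0$. There
$\cQ_j'=-\frac S{\Gamma-1}(Dv_j)'$, and $Dv_j$ is a component of $\F_j$. So
\eqref{notpair} shows that $B_j'=\bm\ell\,\F_j'$ for some row vector $\bm\ell$.
The $B_j$ component of $\F_j$ is identically zero, that is,
$B_j'\F_j'=\mathbf 0$. Thus $\bm\ell\,\F_j'\ne\mathbf 0$ and
$\bm\ell\,(\F_j')^2=\mathbf 0$, and $\F_j'$ is not diagonalizable. Under a
symmetrization, $\F_j'$ would be the product of a symmetric matrix and a
symmetric positive definite one, and such a product is diagonalizable.
\end{proof}

That the conservative form is only weakly hyperbolic was shown in \cite{SHB}.

\subsection{Symmetrization of the Modified Equations}

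\begin{theorem}\label{thm:sym}
The change of variables $\U\to\W$ symmetrizes \eqref{Mod}, and $(\cE,\cQ_j)$ is
an entropy pair of \eqref{Mod} with $\cE$ strictly convex.
\end{theorem}

\begin{proof}
The relation $\ip ub=0$ means $\phi=\mathbf y\cdot\mathbf z/\tau$. This function
is homogeneous of degree one in $\W$, so
\begin{equation}\label{S}
\phi'(\W)^\top=\Big(0,\ \frac{\mathbf z}\tau,\ \frac{\mathbf y}\tau,\ \frac\phi\tau\Big)=\mathbf S,
\qquad \W\cdot\mathbf S=\phi .
\end{equation}
By \eqref{diff}, $\F_j+B_j\mathbf S=\psi_j'(\W)^\top$. Differentiating in $\W$ gives
\[
\mathbf A_j\frac{\partial\U}{\partial\W}
=\frac{\partial\F_j}{\partial\W}+\mathbf S\frac{\partial B_j}{\partial\W}
=\psi_j''(\W)-B_j\phi''(\W),
\]
which is symmetric. Also $\cE'\mathbf A_j=\W^\top\F_j'+\phi B_j'=\cQ_j'$ by
\eqref{S} and \eqref{notpair}. Theorem~\ref{thm:convex} supplies the remaining
conditions.
\end{proof}

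\section{Two-Point Entropy Conservative Fluxes}\label{sec:flux}

We use the definition of \cite{CK,WS}.

\begin{definition}
A two-point flux $\F_j^\star(\U_L,\U_R)$ with $\F_j^\star(\U,\U)=\F_j(\U)$ is
\emph{entropy conservative} if
\begin{equation}\label{ECdef}
\jump\W\cdot\F_j^\star+\jump\phi\,\bar B_j=\jump{\psi_j}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:flux}
For $j=1,2,3$, with $N_j^\star$ and $T_j^\star$ given by \eqref{star}, the flux
\begin{equation}\label{flux}
\F_j^\star=\Big(N_j^\star,\ \mathbf T_j^\star,\ \overline{v_j\B-B_j\bv},\ (T_j^\star)^0\Big)
\end{equation}
is entropy conservative. It is smooth on $\mathcal G\times\mathcal G$ and
symmetric in its two arguments, and its $B_j$ component is zero.
\end{theorem}

\begin{proof}
By \eqref{TG}, $\bar G_j=(-\bar B_j,\ \overline{v_j\B-B_j\bv})$. So
\eqref{pairing} turns \eqref{key} into \eqref{ECdef}, and consistency is the last
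assertion of Lemma~\ref{lem:key}. The other properties can be read off from
\eqref{star} and \eqref{flux}, since $\nu\ge1$.
\end{proof}

\begin{remark}
The magnetic part of $T_j^\star$ is the Minkowski reflection of $M_j$ in the
hyperplane orthogonal to $\bar u$. It does not involve the equation of state.
For $j=0$, formula \eqref{flux} gives a consistent $\U^\star$ with
$\jump\W\cdot\U^\star=\jump\varphi$, as needed on moving meshes \cite{DT22}.
\end{remark}

Theorem~\ref{thm:flux} is all that the schemes require. To cover
\cite[Theorem~3.2]{WS} in its original form as well, we regroup the flux given
there. Let
\[
\bm\mu=\overline{\beta\bu},\qquad \delta=\bar\beta+\bar\bu\cdot\bm\mu,\qquad
\varepsilon=\overline{\gamma\theta}-\bar\gamma\bar\theta .
\]
If $\delta\ne0$, put
\begin{align*}
\zeta&=\delta^{-1}\big(\mu_j(\bar\theta\bar\beta-\bm\mu\cdot\bar\bH)
-\bar\beta^2\bar\gamma\bar B_j\big),\\
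\chi&=\nu^{-1}\big(\hat eN_j^\star+\hat p\,\bar u^j
+(2\zeta\,\bar\bu\cdot\bar\bH+\mu_j|\bar\bH|^2)/\bar\beta+\varepsilon\bar B_j\big),\\
G&=\big(-\bar B_j,\ (\mu_j\bar\bH+\zeta\bar\bu)/\bar\beta\big),\qquad
T=(\hat p+\bar p_m)n_j+\chi\bar u+\zeta\bar H/\bar\beta-\bar\theta G .
\end{align*}
For $j=1$, collecting terms in the quantities defined in
\cite[Theorem~3.2]{WS} gives
\begin{gather*}
\widehat\Theta=\bar\beta\delta,\qquad \Theta=-\nu\widehat\Theta,\qquad
\sigma=\Theta(\chi-\varepsilon\bar B_1/\nu)-2\bar\beta^2\bar\gamma\bar B_1\,\bar\bu\cdot\bar\bH,\\
\xi=\delta(\bar\gamma\varepsilon+\nu\bar\theta)-2\bar\beta\bar\gamma^2\,\bar\bu\cdot\bar\bH,\qquad
\bm\Pi=\widehat\Theta\,\mathbf G,\qquad
\bm\Xi=\Theta\big(\mathbf T-(\hat p+\bar p_m)\mathbf e_1\big).
\end{gather*}
Hence $\sigma\bar\gamma-\bar\beta\bar B_1\xi=\Theta T^0$, and the flux of
\cite{WS} is $(N_1^\star,\mathbf T,\mathbf G,T^0)$.

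\begin{proposition}\label{prop:WS}
On the pairs of states with $\delta\ne0$, the flux
$(N_j^\star,\mathbf T,\mathbf G,T^0)$ is entropy conservative.
\end{proposition}

\begin{proof}
The product rule and the definition of $\zeta$ give, respectively,
\begin{gather*}
\jump{\beta b}=\jump{\beta H}+\bar\theta\jump{\beta u}
+\jump\theta(\bar\beta\bar\gamma,\bm\mu)+\jump\beta(\varepsilon,\mathbf 0),\\
\ip G{(\bar\beta\bar\gamma,\bm\mu)}=\bar\theta\mu_j-\zeta .
\end{gather*}
Using \eqref{beta} and the definition of $\chi$, we obtain
\begin{align*}
\ip T{\jump{\beta u}}+\ip G{\jump{\beta b}}
={}&(\hat p+\bar p_m)\jump{\beta u^j}-(\hat eN_j^\star+\hat p\,\bar u^j)\jump\beta\\
&+\mu_j\big(\bar\bH\cdot\jump\bH+\bar\theta\jump\theta\big)
+\zeta\big(\bar\bu\cdot\jump\bH+\bar\bH\cdot\jump\bu-\jump\theta\big).
\end{align*}
The factor of $\zeta$ is zero because $\theta=\bu\cdot\bH$, and the factor of
$\mu_j$ is $\jump{p_m}$. Since
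$\bar p_m\jump{\beta u^j}+\mu_j\jump{p_m}=\jump{\beta p_mu^j}$, the right side
equals $\jump{\psi_j}-N_j^\star\jump w$ by \eqref{fluid}. By \eqref{pairing},
this is \eqref{ECdef}.

For coinciding states, $\delta=\beta\gamma^2$, $\zeta=-\beta H^j$ and
$\chi=(\rho h+|\bH|^2)u^j-2\theta H^j$. Then $G=G_j$ and $T=T_j$ by \eqref{TG}.
\end{proof}

\begin{remark}
The inequality $\widehat\Theta>0$ stated in \cite{WS} holds when
$\bu_L\cdot\bu_R\ge0$, but it can fail for opposing streams. For
\[
\beta_L=1,\qquad\beta_R=3,\qquad\bu_L=-5\mathbf e_1,\qquad\bu_R=3\mathbf e_1,
\]
one has $\bar\beta=2$, $\bar\bu=-\mathbf e_1$ and $\bm\mu=2\mathbf e_1$, so
$\delta=0$. If also $\bH_L=\bH_R=\mathbf e_1$ and $j=1$, the numerator of $\zeta$
is $-8-4\bar\gamma^2\ne0$, and that flux is unbounded near this pair. The
condition $\delta\ne0$ is therefore needed in Proposition~\ref{prop:WS}. The flux
\eqref{flux} has no such restriction.
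\end{remark}

\section{Entropy Conservative and Entropy Stable Schemes in One Dimension}\label{sec:1D}

Consider a uniform grid $x_i=i\Delta x$ with values $\U_i(t)\in\mathcal G$. Fix
$k\ge1$ and, as in \cite{LMR}, let $\alpha_1,\dots,\alpha_k$ solve the
Vandermonde system
\begin{equation}\label{alpha}
\sum_{r=1}^kr\alpha_r=1,\qquad \sum_{r=1}^kr^{2l-1}\alpha_r=0\quad(2\le l\le k).
\end{equation}
For a function $f$ of two states, set
\[
\mathcal A[f]_{i+\frac12}=\sum_{r=1}^k\alpha_r\sum_{s=0}^{r-1}f(\U_{i-s},\U_{i-s+r}).
\]
On constant data $\mathcal A[f]=f(\U,\U)$. The inner sums telescope, so
\begin{equation}\label{tele}
\mathcal A[f]_{i+\frac12}-\mathcal A[f]_{i-\frac12}
=\sum_{r=1}^k\alpha_r\big(f(\U_i,\U_{i+r})-f(\U_{i-r},\U_i)\big).
\end{equation}
Let $\F_1^\star$ be any entropy conservative flux, such as \eqref{flux}. The
schemes are
\begin{equation}\label{scheme}
\frac{\dd\U_i}{\dd t}
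=-\frac{\widehat\F_{i+\frac12}-\widehat\F_{i-\frac12}}{\Delta x}
-\mathbf S(\U_i)\frac{\widehat B_{i+\frac12}-\widehat B_{i-\frac12}}{\Delta x},\qquad
\widehat\F=\mathcal A[\F_1^\star]-\tfrac12\mathbf d,\quad
\widehat B=\mathcal A[\bar B_1],
\end{equation}
where the dissipation $\mathbf d_{i+\frac12}$ vanishes on constant data. A scheme
is \emph{entropy stable} if
\begin{equation}\label{ineq}
\frac{\dd}{\dd t}\cE(\U_i)
+\frac{\widehat\cQ_{i+\frac12}-\widehat\cQ_{i-\frac12}}{\Delta x}\le0
\end{equation}
for some $\widehat\cQ$ consistent with $\cQ_1$. It is \emph{entropy conservative}
if equality holds.

\subsection{Entropy Conservative Schemes}

\begin{theorem}\label{thm:EC}
With $\mathbf d=\mathbf 0$, the scheme \eqref{scheme} is entropy conservative,
with
\[
\widehat\cQ=\mathcal A[\cQ^\star],\qquad
\cQ^\star=\bar\W\cdot\F_1^\star+\bar\phi\,\bar B_1-\bar\psi_1 .
\]
If $\F_1^\star$ is smooth and symmetric, the truncation error is $O(\Delta x^{2k})$.
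\end{theorem}

\begin{proof}
By \eqref{potential}, $\cQ^\star$ is consistent with $\cQ_1$. Condition
\eqref{ECdef} says that
\[
\W_L\cdot\F_1^\star+\phi_L\bar B_1-\psi_{1,L}=\cQ^\star
=\W_R\cdot\F_1^\star+\phi_R\bar B_1-\psi_{1,R}.
\]
Take the scalar product of \eqref{scheme} with $\W_i=\cE'(\U_i)^\top$, and use
\eqref{S} and \eqref{tele}. Apply the left equality above to the pairs
$(\U_i,\U_{i+r})$ and the right one to the pairs $(\U_{i-r},\U_i)$. The terms
$\psi_1(\U_i)$ cancel, leaving
\[
-\Delta x\frac{\dd}{\dd t}\cE(\U_i)
=\sum_{r=1}^k\alpha_r\big(\cQ^\star(\U_i,\U_{i+r})-\cQ^\star(\U_{i-r},\U_i)\big).
\]
By \eqref{tele}, this is equality in \eqref{ineq}.

For the accuracy, let $\U(x)$ be smooth, let $f$ be $\F_1^\star$ or $\bar B_1$,
and put $g(s)=f(\U(x_i),\U(x_i+s))$. By symmetry, Taylor's formula and
\eqref{alpha}, the right side of \eqref{tele} is
\[
\sum_{r=1}^k\alpha_r\big(g(r\Delta x)-g(-r\Delta x)\big)
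=2g'(0)\Delta x+O(\Delta x^{2k+1}).
\]
Symmetry also gives $2g'(0)=\partial_x\big(f(\U,\U)\big)$ at $x_i$.
\end{proof}

\subsection{Entropy Stable Schemes}

Jumps and means at $i+\frac12$ now refer to the pair $(\U_i,\U_{i+1})$. The
dissipation terms used in \cite{WS} are the following.
\begin{enumerate}
\item[(a)] $\mathbf d=\mathbf D\jump\W$, with $\mathbf D$ symmetric positive
definite. This gives a first-order scheme.
\item[(b)] $\mathbf d=\mathbf R|\bm\Lambda|\rjump{\bm\omega}$, as in
\cite{FMT12}. The matrix $\mathbf R$ and the nonnegative diagonal matrix
$|\bm\Lambda|$ are frozen at the interface. The vector $\rjump{\bm\omega}$ is the
interface jump of the componentwise ENO reconstruction of
$\bm\omega=\mathbf R^\top\W$.
\item[(c)] The same with a WENO reconstruction, where $\rjump{\omega_l}$ is reset
to zero unless $\rjump{\omega_l}\jump{\omega_l}>0$, as in \cite{BD}.
\end{enumerate}
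The usual $\mathbf R$ is a matrix of eigenvectors of $\mathbf A_1$ at an averaged
state, scaled so that $\mathbf R\mathbf R^\top=\partial\U/\partial\W$
\cite{Barth}. It exists by Theorem~\ref{thm:sym}. Indeed, if
$\partial\U/\partial\W=\mathbf L\mathbf L^\top$, then
$\mathbf L^{-1}\mathbf A_1\mathbf L$ is symmetric, and one takes
$\mathbf R=\mathbf L\mathbf O$ with $\mathbf O$ an orthogonal matrix of its
eigenvectors. The entries of $|\bm\Lambda|$ are the moduli of the eigenvalues
(Roe type) or their maximum (Rusanov type).

\begin{theorem}\label{thm:ES}
If $\jump\W\cdot\mathbf d\ge0$ at every interface, then \eqref{scheme} is entropy
stable, with $\widehat\cQ=\mathcal A[\cQ^\star]-\frac12\bar\W\cdot\mathbf d$.
This condition holds for \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{theorem}

\begin{proof}
Compared with Theorem~\ref{thm:EC}, the quantity
$\Delta x\,\dd\cE(\U_i)/\dd t$ gains the term
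$\frac12\W_i\cdot(\mathbf d_{i+\frac12}-\mathbf d_{i-\frac12})$. Since
$\W_i=(\bar\W\mp\frac12\jump\W)_{i\pm\frac12}$, the left side of \eqref{ineq} equals
\[
-\frac1{4\Delta x}\Big((\jump\W\cdot\mathbf d)_{i+\frac12}
+(\jump\W\cdot\mathbf d)_{i-\frac12}\Big)\le0 .
\]
The condition is clear for (a). For (b) and (c),
\[
\jump\W\cdot\mathbf d=\sum_l|\bm\Lambda|_{ll}\,\jump{\omega_l}\,\rjump{\omega_l}.
\]
In (c), each term is nonnegative by construction. In (b), this is the sign
property proved in \cite{FMT13}: for ENO reconstruction or interpolation of any
order, the product of the reconstructed jump at an interface and the jump of the
two adjacent data values is nonnegative.
\end{proof}

A reconstruction of order $m$ gives $\mathbf d=O(\Delta x^m)$ on smooth data. With
the flux \eqref{flux}, the truncation error is then at worst
$O(\Delta x^{2k}+\Delta x^{m-1})$. Every order of accuracy is therefore attained
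by an entropy stable scheme.

\section{Entropy Conservative and Entropy Stable Schemes in Several Dimensions}\label{sec:multi}

On a Cartesian grid with steps $\Delta x_1,\dots,\Delta x_d$, let
$\mathcal L_j$ be the right side of \eqref{scheme} along the grid lines of
direction $j$, formed with $\F_j^\star$, $\bar B_j$ and a dissipation
$\mathbf d_j$. Let $\widehat\cQ_j$ be the corresponding entropy flux of
Theorem~\ref{thm:ES}. Denote by $\widehat\cQ_j^{\,\pm}$ its values at the two
interfaces adjacent to a grid point in direction $j$.

\begin{theorem}\label{thm:multi}
If $\jump\W\cdot\mathbf d_j\ge0$ at all interfaces of direction $j$, for each
$j$, then the scheme $\dd\U/\dd t=\sum_{j=1}^d\mathcal L_j$ satisfies
\[
\frac{\dd}{\dd t}\cE(\U)
+\sum_{j=1}^d\frac{\widehat\cQ_j^{\,+}-\widehat\cQ_j^{\,-}}{\Delta x_j}\le0
\]
at every grid point. Equality holds if all $\mathbf d_j$ vanish. The order of
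accuracy is that of the one-dimensional scheme.
\end{theorem}

\begin{proof}
The proofs of Theorems~\ref{thm:EC} and \ref{thm:ES} show that
$\W\cdot\mathcal L_j\le-(\widehat\cQ_j^{\,+}-\widehat\cQ_j^{\,-})/\Delta x_j$ for
arbitrary admissible grid data, with equality if $\mathbf d_j=\mathbf 0$. Sum
these inequalities, and likewise the truncation errors, over $j$.
\end{proof}

\section{Conclusions}\label{sec:end}

The symmetrization of the modified RMHD equations and an explicit entropy
conservative flux both follow from the identity \eqref{key}. Its proof uses the
product rule for jumps and the relations $\ip uu=-1$ and $\ip ub=0$. The entropy
is strictly convex because its Legendre transform is the sum of a log-convex
fluid part and a magnetic part that is a maximum of convex functions. As in
\cite{WS}, the entropy inequalities are semi-discrete and presuppose admissible
grid values. We report no computations, and we make no claim about how the flux
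\eqref{flux} performs in practice relative to those of \cite{WS,DT20}.

\end{document}
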